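# Unrolled quantum groups without determinants or R-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rupert proved that the weight modules of the unrolled restricted quantum group at a root of unity form a generically semisimple ribbon category with trivial Müger center and self-dual projective covers. We give a short proof. Beyond the Hopf structure, it uses only the PBW basis and the rank one commutator relation. Generic semisimplicity comes from a divisibility property of characters. The braiding is then constructed from generic semisimplicity, without an R-matrix.

## 1. The theorem

### Setting

Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra, with Cartan subalgebra $\mathfrak h$, positive roots $\Phi^+$, simple roots $\alpha_i$ and root lattice $Q$. Normalize the invariant form so that short roots have squared length $2$, and put $d_\beta=(\beta,\beta)/2$.

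Let $q$ be a root of unity of order $\ell$, even or odd, and let $r$ be the order of $q^2$. As in [R, Definition 3.1], assume $r>d_\beta$ for all $\beta$. Fix a logarithm of $q$ to define $q^x$ for $x\in\mathbb C$. Put
$$q_\beta=q^{d_\beta},\qquad r_\beta=\operatorname{ord}(q_\beta^2),\qquad D=\prod_{\beta\in\Phi^+}r_\beta,\qquad \kappa=\sum_{\beta\in\Phi^+}(r_\beta-1)\beta .$$

Fix a lattice $\Lambda$ between $Q$ and the weight lattice. The Hopf algebra $U=\overline U{}^H_q(\mathfrak g)$ is generated by the commutative algebra $U^0=U(\mathfrak h)\otimes\mathbb C[\Lambda]$ and by elements $E_i,F_i$ of weights $\pm\alpha_i$. Elements of $\mathfrak h$ are primitive, the $K_\gamma$ ($\gamma\in\Lambda$) are grouplike, and, with $K_i=K_{\alpha_i}$,
$$\Delta E_i=1\otimes E_i+E_i\otimes K_i,\qquad \Delta F_i=K_i^{-1}\otimes F_i+F_i\otimes 1 .$$
Let $u^+$ and $u^-$ be the subalgebras generated by the $E_i$ and by the $F_i$. Put $U^{\ge}=U^0u^+$ and $U^{\le}=U^0u^-$. We use two standard facts about the root vectors $E_\beta,F_\beta$, which have weights $\pm\beta$.

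**(U1)** Multiplication $u^\mp\otimes U^0\otimes u^\pm\to U$ is bijective. The ordered monomials $\prod E_\beta^{k_\beta}$ and $\prod F_\beta^{k_\beta}$ with $0\le k_\beta<r_\beta$ are bases of $u^+$ and $u^-$.

**(U2)** $[E_\beta,F_\beta]=(K_\beta-K_{-\beta})/(q_\beta-q_\beta^{-1})$.

These are also the starting point of [R]. The appendix recalls the construction of $U$ and why they hold.

Let $\mathcal C$ be the category of finite-dimensional $U$-modules that are sums of $\mathfrak h$-weight spaces $V_\lambda$, with $K_\gamma$ acting on $V_\lambda$ by $q^{(\gamma,\lambda)}$. It is a rigid tensor category, graded by the classes of its weights:
$$\mathcal C=\bigoplus_{\bar\lambda\in\mathfrak h^*/Q}\mathcal C_{\bar\lambda}.$$
A weight vector is *highest* if all $E_i$ kill it, and *lowest* if all $F_i$ kill it. By (U1), the Verma module $M^\lambda=U\otimes_{U^\ge}\mathbb C_\lambda$ has dimension $D$, lowest weight $\lambda-\kappa$, and character
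$$\operatorname{ch}M^\lambda=z^\lambda\prod_{\beta\in\Phi^+}\chi_\beta,\qquad \chi_\beta=1+z^{-\beta}+\dots+z^{-(r_\beta-1)\beta}.$$
It has a unique simple quotient $L^\lambda$, and these are all the simple objects. We use the usual partial order on weights.

Call $\lambda$ *generic* if $q^{2r_\beta(\lambda,\beta)}\ne1$ for all $\beta\in\Phi^+$. This depends only on $\bar\lambda$, since $(Q,\beta)\subset d_\beta\mathbb Z$. Let $\mathcal X\subset\mathfrak h^*/Q$ be the set of non-generic classes. For $q^x=e^{2\pi ix/\ell}$ it is exactly the singular locus of [R]. A module is *generic* if all its weights are generic.

Finally, $\check V$ denotes $V^*$ twisted by the automorphism $\omega$ given by $E_i\leftrightarrow F_i$, $K_\gamma\mapsto K_{-\gamma}$ and $H\mapsto-H$ for $H\in\mathfrak h$.

**Theorem** ([R, Theorems 1.2 and 1.3]).

**(a)** *$\mathcal C$ is generically semisimple: $\mathcal X=-\mathcal X$, finitely many translates of $\mathcal X$ never cover $\mathfrak h^*/Q$, and $\mathcal C_{\bar\lambda}$ is semisimple for $\bar\lambda\notin\mathcal X$.*

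**(b)** *$\mathcal C$ is a ribbon category, with pivot $K_{-\kappa}$. Its braiding is the unique one such that*
$$c_{A,W}(a\otimes w)=q^{(\lambda,\mu)}\,w\otimes a$$
*whenever $A$ is generic, $a\in A_\lambda$ is highest, and $w\in W_\mu$.*

**(c)** *The Müger center is trivial: if $c_{V,W}c_{W,V}=\mathrm{id}$ for all $W$, then $V$ is a direct sum of copies of $\mathbb 1$.*

**(d)** *Each $L^\lambda$ has a projective cover $P^\lambda$. It is also the injective hull of $L^\lambda$, and $\check P^\lambda\cong P^\lambda$. In particular $\mathcal C$ is unimodular.*

### Previous proofs and what is new

At odd roots of unity, generic semisimplicity and the ribbon structure are due to Costantino, Geer and Patureau-Mirand [GP1, CGP, GP2]. The general theorem is Rupert's. I know of no shorter proof of it in the literature. Recent papers quote [R] (see [SY, LV]), and the recent analogue for $\mathfrak{osp}(2|2n)$ still obtains its braiding by truncating an $h$-adic R-matrix [PY]. Another known route to the braiding identifies $u^\pm$ with dual Nichols algebras and passes to a relative Drinfeld center [LW, Le].

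What is new here is the proof.

| Step | In [R] | Here |
|---|---|---|
| Generic Verma modules are simple | De Concini–Kac determinant formula [DK] | The $\chi_\beta$ are coprime |
| Braiding | Product formula for the $h$-adic R-matrix, truncated and specialized as in [GP1] | Induction from $U^\ge$ and $U^\le$, and a grid of crossings read in two ways |
| Ribbon axiom | Extension theorem [GP2, Theorem 9] | Two scalars agree, and every module is a quotient of a product of generic ones |
| Self-duality | Standard filtrations, BGG reciprocity, characters of projectives | One additive function vanishes |

No Hopf pairing, quantum double or Casimir operator is used. We do not need, and do not reprove, the product formula for the R-matrix or the simplicity criterion for non-generic Verma modules. Remark 6 corrects the pivot of [R] in the cases where some $r_\beta\ne r$.

Several ingredients are classical. The coprimality argument is the one which shows that the Weyl denominator divides every antisymmetric character. Lemma 4 is the usual tensor identity. That the braiding is *determined* by its values on extreme weight vectors is well known (see [FS], following Lusztig); we use these values to prove that it *exists*. Checking the ribbon axiom on generic objects is an idea of Ha and of Geer and Patureau-Mirand [GP2].

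## 2. Generic semisimplicity

The non-generic weights form a countable union of affine hyperplanes, stable under $\lambda\mapsto-\lambda$. Countably many hyperplanes never cover $\mathfrak h^*$. This proves the assertions about $\mathcal X$. It also lets us make finitely many weights $\pm\lambda+\mu_j$ generic at once by choosing $\lambda$.

**Lemma 1.** *The dimension of a generic module is divisible by $D$.*

*Proof.* We may assume $V\in\mathcal C_{\bar\lambda}$ with $\lambda$ generic. Fix $\beta\in\Phi^+$, and take a composition factor of $V$ over the subalgebra generated by $U^0,E_\beta,F_\beta$. It contains a nonzero vector $v$, of some weight $\mu$, with $E_\beta v=0$. It therefore has basis $v,F_\beta v,\dots,F_\beta^{m-1}v$, where $m\geq 1$ is least with $F_\beta^mv=0$. Put $t=q^{(\mu,\beta)}$. By (U2),
$$0=E_\beta F_\beta^mv=\frac{(q_\beta^m-q_\beta^{-m})\,(tq_\beta^{1-m}-t^{-1}q_\beta^{m-1})}{(q_\beta-q_\beta^{-1})^2}\,F_\beta^{m-1}v .$$
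The second factor of the numerator is nonzero, because $t^{2r_\beta}\ne1$. Hence $r_\beta\mid m$, so $\chi_\beta$ divides the character of this composition factor.

Thus every $\chi_\beta$ divides $z^{-\lambda}\operatorname{ch}V$ in the Laurent polynomial ring $\mathbb Z[Q]$, which is factorial. The $\chi_\beta$ are pairwise coprime. Indeed, Newton polytopes add under multiplication, so a divisor of $\chi_\beta$ is supported on a line parallel to $\beta$. Distinct positive roots are not parallel. A common divisor of two of the $\chi_\beta$ is therefore a monomial, and its coefficient must be $\pm1$.

So $\prod_\beta\chi_\beta$ divides $z^{-\lambda}\operatorname{ch}V$. Set $z=1$. ∎

**Proposition 2.** *For generic $\lambda$, the module $M^\lambda$ is simple and $\mathcal C_{\bar\lambda}$ is semisimple.*

*Proof.* By (U1), a nonzero highest or lowest vector generates a module of dimension at most $D$. If that module is generic, it is simple by Lemma 1. In particular $M^\lambda$ is simple.

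It remains to split every extension $0\to M^\mu\to V\to M^\lambda\to0$ with $\lambda,\mu$ generic.

- If $\mu\not>\lambda$, no $\lambda+\alpha_i$ is a weight of $V$. So the highest vector of $M^\lambda$ lifts to a highest vector.
- If $\mu>\lambda$, no $\lambda-\kappa-\alpha_i$ is a weight of $V$. So the lowest vector of $M^\lambda$ lifts to a lowest vector.

In either case the lift generates a simple submodule, which maps isomorphically onto $M^\lambda$. ∎

This proves (a). From now on the letters $A$ and $B$ denote generic modules.

**Lemma 3.** *Every $V\in\mathcal C$ is a quotient of some $A\otimes B$. Every module $A\otimes W$ with $W\in\mathcal C$ is projective and injective.*

*Proof.* Choose a generic $B=M^\lambda$ such that $A=V\otimes B^*$ is generic. Evaluation gives a surjection $A\otimes B\to V$.

A generic $A$ is projective and injective, because it lies in a semisimple direct summand of $\mathcal C$. The same follows for $A\otimes W$ from exactness of $\otimes$ and the adjunctions
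$$\operatorname{Hom}(A\otimes W,V)\cong\operatorname{Hom}(A,V\otimes W^*),\qquad \operatorname{Hom}(V,A\otimes W)\cong\operatorname{Hom}(V\otimes{}^*W,A),\tag{1}$$
where $W^*$ and ${}^*W$ are the two duals of $W$. ∎

## 3. The braiding

Let $A^+$ and $A^-$ be the spans of the highest and of the lowest vectors of $A$. By Proposition 2, $A^\pm$ generates $A$, and $\dim A=D\dim A^\pm$.

**Lemma 4.** *For every $W\in\mathcal C$, the action maps*
$$U\otimes_{U^\ge}(A^+\otimes W)\to A\otimes W,\qquad U\otimes_{U^\ge}(W\otimes A^+)\to W\otimes A$$
*are isomorphisms. The same holds with $U^\le$ and $A^-$.*

*Proof.* By (U1), source and target have the same dimension. Surjectivity follows from the identities, for $x\in U$ and with $S$ the antipode,
$$xa\otimes w=\sum x_{(1)}\cdot\bigl(a\otimes S(x_{(2)})w\bigr),\qquad w\otimes xa=\sum x_{(2)}\cdot\bigl(S^{-1}(x_{(1)})w\otimes a\bigr).\qquad∎$$

We construct the braiding in three steps.

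**Step 1: one factor is generic.** Define a linear bijection $\sigma:V\otimes W\to W\otimes V$ by
$$\sigma(v\otimes w)=q^{(\lambda,\mu)}w\otimes v\qquad(v\in V_\lambda,\ w\in W_\mu).$$
It preserves weights. The coproduct formulas give
$$\begin{aligned}
\sigma E_i(v\otimes w)&=q^{(\lambda,\mu+\alpha_i)}E_iw\otimes v=E_i\sigma(v\otimes w)&&\text{if $v$ is highest,}\\
\sigma F_i(v\otimes w)&=q^{(\lambda-\alpha_i,\mu)}w\otimes F_iv=F_i\sigma(v\otimes w)&&\text{if $w$ is lowest.}
\end{aligned}$$
So $\sigma:A^+\otimes W\to W\otimes A^+$ is an isomorphism of $U^\ge$-modules, and $\sigma:V\otimes B^-\to B^-\otimes V$ is an isomorphism of $U^\le$-modules. By Lemma 4 they extend uniquely to isomorphisms of $U$-modules
$$c^+_{A,W}:A\otimes W\to W\otimes A,\qquad c^-_{V,B}:V\otimes B\to B\otimes V .$$
The first is natural in $W\in\mathcal C$, the second is natural in $V\in\mathcal C$, and
$$c^+_{A,W\otimes W'}=(1\otimes c^+_{A,W'})(c^+_{A,W}\otimes1),\qquad c^-_{V\otimes V',B}=(c^-_{V,B}\otimes1)(1\otimes c^-_{V',B}).\tag{2}$$
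Indeed, by Lemma 4 it suffices to check these assertions on tensors whose $A$-factor lies in $A^+$, respectively whose $B$-factor lies in $B^-$. There they are immediate from the formula for $\sigma$.

When both factors are generic, the two maps coincide:
$$c^+_{A,B}=c^-_{A,B}.\tag{3}$$
Both equal $\sigma$ on $A^+\otimes B^-$. Since $E_i(a\otimes b)=a\otimes E_ib$ for $a\in A^+$, the submodule generated by $A^+\otimes B^-$ contains $A^+\otimes u^+B^-=A^+\otimes B$. By Lemma 4 it is all of $A\otimes B$, which proves (3).

**Step 2: products of generic modules.** A *word* is a nonempty tensor product of generic modules, with its factorization specified. Let
$$X=A_1\otimes\dots\otimes A_m,\qquad Y=B_1\otimes\dots\otimes B_n$$
be words. Define the isomorphism $c_{X,Y}:X\otimes Y\to Y\otimes X$ by moving each $A_i$ past each $B_j$, using (3). This is an $m\times n$ grid of crossings. The order in which they are performed is immaterial, because crossings on disjoint tensor factors commute. In particular, both hexagon identities hold for words. Now read the grid in two ways, using (2).

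- Move $A_m$ past all of $Y$, then $A_{m-1}$, and so on. This writes $c_{X,Y}$ as a composite of the maps $c^+_{A_i,Y}$. So it is natural in $Y$.
- Move $B_1$ past all of $X$, then $B_2$, and so on. This writes $c_{X,Y}$ as a composite of the maps $c^-_{X,B_j}$. So it is natural in $X$.

Thus $c_{X,Y}$ is natural for *all* module maps between words, whether or not they respect the factorizations.

**Step 3: arbitrary modules.** By Lemma 3, words are projective and every module is a quotient of a word. Choose surjections $p:X\to V$ and $p':Y\to W$ from words.

The kernel of $p$ is the image of a map from a word. By naturality, $c_{X,Y}$ therefore carries $\ker p\otimes Y$ onto $Y\otimes\ker p$. Likewise it carries $X\otimes\ker p'$ onto $\ker p'\otimes X$. So it descends to an isomorphism
$$c_{V,W}:V\otimes W\to W\otimes V.$$
Module maps lift to the covering words by projectivity. Hence $c_{V,W}$ is natural and, by lifting identity maps, independent of the covers. The hexagon identities descend, because a tensor product of covers by words is again a cover by a word. So $c$ is a braiding on $\mathcal C$.

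By (2) and naturality, $c_{A,W}=c^+_{A,W}$ and $c_{V,B}=c^-_{V,B}$. In particular $c$ satisfies the formula in (b). Conversely, that formula determines a braiding on generic pairs by Lemma 4, then on words by the hexagons, and then everywhere by naturality.

**Remark 5.** The braiding of [GP1, R] has the form $\sigma\circ(1+\sum_j x_j\otimes y_j)$, with $x_j\in u^+$ of nonzero weight. It satisfies the formula in (b), so it is the braiding constructed here.

## 4. The twist and the Müger center

**The pivot.** The simple reflection $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$ and preserves the numbers $r_\beta$. Hence $(\kappa,\alpha_i)=(r_{\alpha_i}-1)(\alpha_i,\alpha_i)$. Conjugation by $g=K_{-\kappa}$ therefore multiplies $E_i$ by $q_{\alpha_i}^2$ and $F_i$ by $q_{\alpha_i}^{-2}$, exactly as $S^2$ does. So $\mathcal C$ is pivotal. Besides the usual $\mathrm{ev}$ and $\mathrm{coev}$, its duality maps are
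$$\widetilde{\mathrm{ev}}(v\otimes f)=f(gv),\qquad\widetilde{\mathrm{coev}}(1)=\sum_je^j\otimes g^{-1}e_j,$$
where the $e_j$ form a basis of vectors of weights $\mu_j$, with dual basis $e^j$.

**Proof of (b).** Any braided pivotal category has right and left twists
$$\theta_V=(1\otimes\widetilde{\mathrm{ev}})(c_{V,V}\otimes1)(1\otimes\mathrm{coev}),\qquad \theta'_V=(\mathrm{ev}\otimes1)(1\otimes c_{V,V})(\widetilde{\mathrm{coev}}\otimes1).$$
Both are natural automorphisms, both satisfy
$$\theta_{V\otimes W}=c_{W,V}\,c_{V,W}\,(\theta_V\otimes\theta_W),\tag{4}$$
and the category is ribbon precisely when $\theta=\theta'$ [TV, §3.3].

Let $\lambda$ be generic, and let $a$ and $b$ be nonzero highest and lowest vectors of $M^\lambda$. On $a\otimes e_j$ and on $e_j\otimes b$ the braiding equals $\sigma$. Hence
$$\theta(a)=\sum_jq^{(\lambda,\mu_j)}e^j(ga)\,e_j=q^{(\lambda,\lambda)-(\kappa,\lambda)}\,a,$$
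$$\theta'(b)=\sum_jq^{(\mu_j,\lambda-\kappa)}e^j(b)\,g^{-1}e_j=q^{(\lambda-\kappa,\lambda-\kappa)+(\kappa,\lambda-\kappa)}\,b .$$
The two exponents are equal. Since $M^\lambda$ is simple,
$$\theta_{M^\lambda}=\theta'_{M^\lambda}=q^{(\lambda,\lambda-\kappa)}\,\mathrm{id}.\tag{5}$$
So $\theta=\theta'$ on generic modules. By (4) they agree on every $A\otimes B$. By naturality and Lemma 3 they agree on every module. ∎

**Remark 6.** The pivot written in [R] is $K_{-\kappa'}$ with $\kappa'=(r-1)\sum_{\beta\in\Phi^+}\beta$. It is ours when all $r_\beta=r$. Otherwise it must be replaced by $K_{-\kappa}$. With $K_{-\kappa'}$ the two scalars above become $q^{(\lambda,\lambda-\kappa')}$ and $q^{(\lambda-\kappa,\lambda-\kappa+\kappa')}$, and these agree for all generic $\lambda$ only if $\kappa'=\kappa$.

**Proof of (c).** Let $V$ be transparent, and let $\mu$ be a weight of $V$. Take any $\lambda$ such that $M^\lambda$ and $M^\lambda\otimes V$ are generic. By Proposition 2 and comparison of characters, $M^{\lambda+\mu}$ is a summand of $M^\lambda\otimes V$. Transparency and (4) give $\theta_{M^\lambda\otimes V}=\theta_{M^\lambda}\otimes\theta_V$. By (5), the number
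$$q^{(\lambda+\mu,\lambda+\mu-\kappa)-(\lambda,\lambda-\kappa)}=q^{2(\lambda,\mu)+(\mu,\mu-\kappa)}$$
is therefore one of the finitely many eigenvalues of $\theta_V$.

If $\mu\ne0$, this confines $\lambda$ to countably many hyperplanes. That is impossible, since $\lambda$ was arbitrary outside countably many hyperplanes. So $V=V_0$. Then $\mathfrak h$, $E_i$ and $F_i$ act by zero and $K_\gamma$ acts by $1$, so $V$ is a sum of copies of $\mathbb 1$. ∎

## 5. Projective covers

**Proof of (d).** Objects have finite length and there are enough projectives, so $P=P^\lambda$ exists. It is a summand of some $A\otimes B$, so it is also injective by Lemma 3. Therefore
$$\varphi(V)=\dim\operatorname{Hom}(P,V)-\dim\operatorname{Hom}(V,P)$$
is additive on short exact sequences. The pivot gives ${}^*B\cong B^*$, so by (1)
$$\varphi(A\otimes B)=\dim\operatorname{Hom}(P\otimes B^*,A)-\dim\operatorname{Hom}(A,P\otimes B^*)=0 .$$
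The last equality holds because only the generic components of $P\otimes B^*$ contribute, and these are semisimple.

We claim that $\varphi=0$. If $\varphi(L^\nu)\ne0$, then $L^\nu$ is a composition factor of $P$, so there are only finitely many such $\nu$. Suppose there is one, and take it minimal. Write $\nu=\nu_1+\nu_2$ with $\nu_1,\nu_2$ generic. The module $M^{\nu_1}\otimes M^{\nu_2}$ has $L^\nu$ as a composition factor exactly once, and its other factors have smaller highest weights. Hence
$$\varphi(L^\nu)=\varphi(M^{\nu_1}\otimes M^{\nu_2})=0,$$
a contradiction.

Thus $\dim\operatorname{Hom}(L^\nu,P)=\dim\operatorname{Hom}(P,L^\nu)=\delta_{\lambda\nu}$. So $P$ has socle $L^\lambda$ and is its injective hull. The case $\lambda=0$ is unimodularity.

Finally, $V\mapsto\check V$ is a contravariant equivalence that preserves characters. It therefore fixes $L^\lambda$ and takes its projective cover to its injective hull. Hence $\check P^\lambda\cong P^\lambda$. ∎

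This completes the proof of the theorem. It also proves the first three items of [R, Corollary 1.4]. The fourth item, the modified trace, is deduced in [R] from unimodularity by quoting general results, and that deduction is unchanged.

## Appendix. The algebra $U$

This is standard background, common to [R] and this paper. We include it to fix the definition at every order of $q$.

**Construction.** Let $\mathcal A$ be the localization of $\mathbb C[\mathsf v]$ at $\mathsf v=q$. In the Drinfeld–Jimbo algebra over $\mathbb C(\mathsf v)$, take the $\mathcal A$-subalgebra generated by the $E_i,F_i,K_\gamma$. Its reduction modulo $\mathsf v-q$ is the De Concini–Kac specialization
$$U_q=U_q^-\otimes\mathbb C[\Lambda]\otimes U_q^+.$$
As in [R], put $U_q^H=U_q\rtimes U(\mathfrak h)$.

Since $r>d_\beta$, the denominators in Lusztig's automorphisms $T_i^{\pm1}$ are units of $\mathcal A$, so the braid group acts on $U_q$. As $T_i$ moves weights by $s_i$, the action extends to $U_q^H$ by letting $T_i$ act on $\mathfrak h$ as $s_i$. This is [R, Proposition 1.1].

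The root vectors are $E_\beta=T_wE_i$ and $F_\beta=T_wF_i$, where $\beta=w\alpha_i$ is read off from a fixed reduced word for the longest element of the Weyl group. Applying $T_w$ to the defining relation for $[E_i,F_i]$ gives (U2). The ordered monomials in the root vectors are bases of $U_q^\pm$ ([DP, §12]; [CP, Proposition 9.2.2]).

The algebra $U$ is the quotient of $U_q^H$ by the ideal $J$ generated by all $E_\beta^{r_\beta}$ and $F_\beta^{r_\beta}$.

**Property (U1) and the Hopf structure.** Let $\pi$ be the natural Hopf map from $U_q$ to Lusztig's divided power algebra at $q$. That algebra has a triangular decomposition, and the ordered monomials in divided powers of root vectors are bases of its two halves [Lu, Theorem 6.7]. So $I^\pm=U_q^\pm\cap\ker\pi$ is spanned by the monomials with some $k_\beta\ge r_\beta$. Thus $I^+$ and $I^-$ generate $J$. They are exchanged by $\omega$.

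For $x\in I^+$, write $[F_i,x]=x'K_i+x''K_i^{-1}$ with $x',x''\in U_q^+$. The grouplikes $\pi(K_i)$ and $\pi(K_i^{-1})$ are distinct, since $K_i$ has the eigenvalue $q_{\alpha_i}\ne\pm1$ on a fundamental Weyl module. They are therefore linearly independent, and applying $\pi$ gives $x',x''\in I^+$. The same holds for $I^-$. Hence
$$J=I^-U^0U_q^++U_q^-U^0I^+,$$
which gives (U1). The opposite order of factors follows by applying $\omega$.

For homogeneous $x\in I^+$, write $\Delta x=\sum_\nu x_\nu(1\otimes K_\nu)$ with $x_\nu\in(U_q^+)_\nu\otimes U_q^+$, and write $Sx=yK_\gamma$ with $y\in U_q^+$. Applying $\pi$ gives $x_\nu\in I^+\otimes U_q^++U_q^+\otimes I^+$ and $y\in I^+$. The same holds for $I^-$, so $J$ is a Hopf ideal.

**Comparison with the wording of [R].** Rupert states (U1) for his algebra and uses it throughout. Our proof applies to any version of the definition that satisfies (U1) and (U2). Two points in the printed presentation must be read accordingly.

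1. Definition 3.6 of [R] lists only the powers of the simple root vectors, and the text then asserts that the other powers vanish too. These relations must be imposed, as they are in [LV]; without them the theorem is false. For example, take $\mathfrak{sl}_3$ and odd $\ell$, so that $\ell$-th powers of root vectors are central in $U_q$ [DK]. Divide any Verma module of $U_q^H$ by the images of $F_1^\ell$, $F_2^\ell$ and $F_{\alpha_1+\alpha_2}^{2\ell}$. The result is finite-dimensional, killed by all $E_i^\ell$ and $F_i^\ell$, indecomposable, and not simple.

2. In [R] the algebra $U_q$ is described both as the De Concini–Kac specialization and by Serre relations. For some small $\ell$ these differ, and it is the specialization that has the PBW basis. For $\mathfrak{sl}_4$ and $\ell=4$, the Serre relations leave dimension $6$ in weight $\alpha_1+2\alpha_2+\alpha_3$ of the positive part, while there are only $5$ PBW monomials.
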